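\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}
\newcommand{\defeq}{\stackrel{\textup{def}}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\barr}{\mathcal B}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\title{IRLS and Slime Mold: Convergence without Subdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Straszak and Vishnoi proved that the discrete Physarum dynamics, a damped form of Iteratively Reweighted Least Squares (IRLS), finds a nearly minimum $\ell_1$-norm solution of a linear system $Ax=b$. Their proof rests on an estimate for weighted least squares solutions in terms of the subdeterminants of $A$. We give a proof of about one page that needs no such estimate. It uses the Cauchy--Schwarz inequality, one scalar inequality and one telescoping sum. The result is also stronger: step size $\eps/(6n)$ gives relative error $\eps$ for every real matrix with $n$ columns, and for a given step size the iteration bound improves by a factor of $1/\eps$.
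\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\parag{Basis pursuit.}
The standard convex relaxation for finding a sparse solution of a linear system is
\begin{equation}\label{eq:bp}
\min\ \norm{x}_1\qquad\text{s.t.}\quad Ax=b,
\end{equation}
where $A\in\R^{m\times n}$ and $b\in\R^m$. Throughout, the system is solvable, $b\ne0$, and $x^\star$ is an optimal solution.

\parag{IRLS and the dynamics of a slime mold.}
One can approach~\eqref{eq:bp} through a sequence of least squares problems. Given positive weights $w^{(j)}$, let $q^{(j)}$ minimize $\sum_i x_i^2/w_i^{(j)}$ subject to $Ax=b$, and set
\begin{equation}\label{eq:dyn}
w^{(j+1)}=(1-h)w^{(j)}+h|q^{(j)}|,\qquad y^{(j+1)}=(1-h)y^{(j)}+hq^{(j)}.
\end{equation}
For $h=1$ we have $w^{(j+1)}=|y^{(j+1)}|$, and this is the IRLS algorithm. For $h\in(0,1)$ the weights follow the discrete Physarum dynamics, which originates in a model~\cite{TKN07} of a slime mold solving a maze~\cite{NTY00}. Straszak and Vishnoi~\cite{SV16a} found this connection and proved convergence for small $h$. Their main theorem \cite[Theorem 5.1]{SV16a} guarantees relative error $\eps$ when $h\le\eps/(40n^2\alpha^2)$, where $\alpha$ is the largest absolute value of a subdeterminant of $A$. The number of steps is $1/(h\eps^2)$ times a logarithmic factor.

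\parag{A simpler proof.}
We prove their theorem in the following stronger form. The precise statement is Theorem~\ref{thm:main}.

\begin{theorem}[Informal]
Let $A$ be any real matrix and let $h\le\eps/(6n)$. From any starting point allowed in~\cite{SV16a}, the dynamics~\eqref{eq:dyn} reaches $\norm{y^{(k)}}_1\le\norm{w^{(k)}}_1\le(1+\eps)\norm{x^\star}_1$, with $Ay^{(k)}=b$, in a number of steps that is $1/(h\eps)$ times a logarithmic factor.
\end{theorem}

One step multiplies $w_i$ by $1-h+hu_i$, where $u_i=|q_i|/w_i$. The original proof tracks $\sum_i|x_i^\star|\ln w_i$ and expands each logarithm to second order. For this it needs the bound $u_i\le n\alpha$, which is its hardest part. That bound comes from a polyhedral argument about the entries of $A^\top(AWA^\top)^{-1}A$, where $W$ is the diagonal matrix of weights, and the value of $\alpha$ is imported from~\cite{SV16c}. The proof then sorts the steps into two kinds and counts each kind separately.

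We never bound $u_i$. Instead we normalize the coefficients of the potential and add $h$ to each of them. If some $u_i$ is too large for the logarithm to be linearized, then the added term $h\ln w_i$ grows enough to supply the missing progress. After this change, one inequality covers every step. The matrix estimate, the subdeterminants, the second-order expansion and the two kinds of steps all disappear. No formula for $q$ is needed either.

\section{Related Work}

\parag{IRLS.}
Smoothed versions of IRLS are analyzed in~\cite{DDFG10,Bec15,KMS21}. Bonifaci~\cite{Bon21} and Ene and Vladu~\cite{EV19} give reweighting schemes whose iteration counts depend only on $n$ and $\eps$. The count $\widetilde O(n^{1/3}\eps^{-2/3}+\eps^{-2})$ of~\cite{EV19} is better than ours. All these methods use update rules other than~\eqref{eq:dyn}.

\parag{Physarum dynamics.}
The discrete dynamics was analyzed for shortest paths in~\cite{BBDKM13}, for flows in~\cite{SV16b}, and for basis pursuit in~\cite{SV16a}. The last paper has a journal version~\cite{SV21}; our numbering and comparisons refer to the arXiv version. We take from~\cite{SV16a} the logarithmic potential, the sequence $y^{(j)}$ and Fact~\ref{fact:inv}, and Lemma~\ref{lem:ls} merges two of its computations. Convergence in continuous time is studied in~\cite{BMV12,BBKKM19,FCP18,KKM19}.

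For the directed dynamics $\dot x=q-x$, cost and barrier are combined into a single potential in~\cite{SV16c}. The analysis closest to ours is that of Bonifaci~\cite{Bon16}. For the directed dynamics in continuous time, he obtains a time bound that is linear in $1/\eps$ and free of subdeterminants, and he leaves discretization open. The way we balance the barrier against twice the logarithm of the cost is the same as in his potential.

\parag{Online prediction.}
Updates of the form $w_i\mapsto w_i(1-h+hu_i)$ also occur in the Soft-Bayes algorithm of Orseau, Lattimore and Legg~\cite{OLL17}. They bound its regret with no bound on the gradients, in effect by adding the learning rate to the coefficients of the comparator \cite[Section 4]{OLL17}. That device is theirs, and Lemma~\ref{lem:scalar} is a one-coordinate variant of their inequality. What we add is its use for~\eqref{eq:dyn}, where it removes the need for any information about $A$. We know of no earlier analysis of~\eqref{eq:dyn} with this property. The proof below does not rely on any cited result.

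\section{Preliminaries}

\parag{Notation.}
Absolute values of vectors and inequalities between vectors are taken coordinate by coordinate. Sums over $i$ run from $1$ to $n$. A vector $x$ is \emph{feasible} if $Ax=b$.

\parag{Weighted $\ell_2$-minimization.}
Apart from feasibility, we use only one property of the least squares solution.

\begin{lemma}\label{lem:ls}
Let $w>0$, and let $q$ minimize $\sum_i x_i^2/w_i$ over feasible vectors. Then every feasible $x$ satisfies
\[
\norm{q}_1^2\le\norm{w}_1\sum_i|x_i|\frac{|q_i|}{w_i}.
\]
\end{lemma}

\begin{proof}
At $q$, the derivative of the objective in the direction $x-q$ vanishes, so $\sum_i q_i^2/w_i=\sum_i x_iq_i/w_i$. By Cauchy--Schwarz, $\norm{q}_1^2\le\norm{w}_1\sum_i q_i^2/w_i$.
\end{proof}

\parag{Discrete Physarum dynamics.}
Let $h\in(0,1)$, and start~\eqref{eq:dyn} from $w^{(0)}>0$ and a feasible $y^{(0)}$ with $|y^{(0)}|\le w^{(0)}$.

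\begin{fact}\label{fact:inv}
For every $j$, the vector $w^{(j)}$ is positive, $y^{(j)}$ is feasible, and $|y^{(j)}|\le w^{(j)}$. Moreover $\norm{q^{(j)}}_1\le\norm{w^{(j)}}_1$, and hence $\norm{w^{(j+1)}}_1\le\norm{w^{(j)}}_1$.
\end{fact}

\begin{proof}
The first three assertions follow from~\eqref{eq:dyn} by induction and the triangle inequality. Lemma~\ref{lem:ls} with $x=y^{(j)}$ then gives $\norm{q^{(j)}}_1^2\le\norm{w^{(j)}}_1\norm{q^{(j)}}_1$.
\end{proof}

\section{Convergence and Complexity}

\begin{theorem}\label{thm:main}
Let $y^{(0)}$ be feasible, and suppose that $|y^{(0)}|\le w^{(0)}$, that $w_i^{(0)}\ge1$ for all $i$, and that $\norm{w^{(0)}}_1\le M\norm{x^\star}_1$. Let $\eps\in(0,1/2)$ and $0<h\le\eps/(6n)$. Then for every
\[
k\ge\frac{3\,(3\ln M+\ln\norm{x^\star}_1)}{h\eps}
\]
the iterates of~\eqref{eq:dyn} satisfy $Ay^{(k)}=b$ and $\norm{y^{(k)}}_1\le\norm{w^{(k)}}_1\le(1+\eps)\norm{x^\star}_1$.
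\end{theorem}

The hypotheses on the starting point and on $\eps$ are those of \cite[Theorem 5.1]{SV16a}. The constant $\alpha$ used in that proof is at least $1$, so its step sizes $h\le\eps/(40n^2\alpha^2)$ are all allowed here. The number of steps obtained there is
\[
O\left(\frac{(1+1/\eps)\ln M+\ln\norm{x^\star}_1}{h\eps}\right),
\quad\text{which is stated as}\quad
O\left(\frac{\ln M+\ln\norm{x^\star}_1}{h\eps^2}\right).
\]
Our bound has $3$ in place of $1+1/\eps$. Appendix~\ref{app} checks that $\alpha\ge1$ and treats the case $\norm{x^\star}_1<1$, in which the two expressions above can differ.

\parag{A scalar lemma.}
The next inequality holds however large $u$ is.

\begin{lemma}\label{lem:scalar}
For $\mu,u\ge0$ and $h\in(0,1)$,
\[
(\mu+h)\ln(1-h+hu)\ \ge\ h\min\{\mu u,1\}-\frac{h}{1-h}(\mu+h).
\]
\end{lemma}

\begin{proof}
We have $1-h+hu\ge(1+hu)(1-h)$. Applying $\ln t\ge1-1/t$ to both factors gives
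\[
(\mu+h)\ln(1-h+hu)\ \ge\ h\cdot\frac{\mu u+hu}{1+hu}-\frac{h}{1-h}(\mu+h).
\]
The first fraction is the average of $\mu u$ and $1$ with weights $1$ and $hu$.
\end{proof}

\parag{Convergence proof.}
Write
\[
s_j\defeq\norm{w^{(j)}}_1,\qquad r_j\defeq\norm{q^{(j)}}_1/s_j,\qquad u_i^{(j)}\defeq|q_i^{(j)}|/w_i^{(j)}.
\]
Step $j$ multiplies $w_i^{(j)}$ by $1-h+hu_i^{(j)}$, and it multiplies $s_j$ by $1+h(r_j-1)$. By Fact~\ref{fact:inv}, $r_j\le1$ and $s_j$ is non-increasing.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fact~\ref{fact:inv} gives the claims about $y^{(k)}$. Suppose that $s_k>(1+\eps)\norm{x^\star}_1$. We show that $k$ is below the stated bound. Define
\[
\mu_i\defeq\frac{|x_i^\star|}{s_k},\qquad\barr(j)\defeq\sum_i(\mu_i+h)\ln w_i^{(j)}.
\]
Since $\eps<1/2$ and $h\le nh\le\eps/6$, the coefficients of $\barr$ have sum
\begin{equation}\label{eq:C}
C\defeq\sum_i(\mu_i+h)<\frac1{1+\eps}+\frac\eps6\le1-\frac\eps2\le(1-h)\Big(1-\frac\eps3\Big).
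\end{equation}

Let $j<k$. Lemma~\ref{lem:ls} with $x=x^\star$ gives $\sum_i\mu_iu_i^{(j)}\ge r_j^2s_j/s_k\ge r_j^2$. As $r_j\le1$, it follows that
\begin{equation}\label{eq:gain}
\sum_i\min\{\mu_iu_i^{(j)},1\}\ \ge\ \min\Big\{\sum_i\mu_iu_i^{(j)},1\Big\}\ \ge\ r_j^2\ \ge\ 1+2(r_j-1).
\end{equation}
Sum Lemma~\ref{lem:scalar} over $i$, and use~\eqref{eq:gain}, then~\eqref{eq:C} and $t\ge\ln(1+t)$:
\begin{equation}\label{eq:step}
\barr(j+1)-\barr(j)\ \ge\ h\Big(1-\frac{C}{1-h}\Big)+2h(r_j-1)\ \ge\ \frac{h\eps}3+2\ln\frac{s_{j+1}}{s_j}.
\end{equation}

The initial weights are at least $1$, so $\barr(0)\ge0$ and $s_0\ge1$. Since $w_i^{(k)}\le s_k\le s_0$ and $C<1$, we also have $\barr(k)\le\ln s_0$. Summing~\eqref{eq:step} over $j<k$ therefore gives
\[
\frac{kh\eps}3\ \le\ \ln s_0+2\ln\frac{s_0}{s_k}\ <\ 3\ln M+\ln\norm{x^\star}_1.\qedhere
\]
\end{proof}

\begin{remark}
The sums in this proof may be restricted to the support of $x^\star$, so $n$ may be replaced by the size of that support in the condition on $h$. A basic optimal solution has at most $m$ non-zero entries, so $h=\eps/(6m)$ is always allowed.

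For example, let $y^{(0)}$ be the feasible vector of least $\ell_2$-norm, scale $b$ so that $\norm{y^{(0)}}_\infty=1$, and take $w^{(0)}=(1,\dots,1)^\top$. Then $\norm{x^\star}_1\ge\norm{x^\star}_2\ge\norm{y^{(0)}}_2\ge1$, and we may take $M=n/\norm{x^\star}_1$. Hence $\lceil54\,m\ln n/\eps^2\rceil$ steps suffice, whatever the entries of $A$ are.
\end{remark}

\appendix

\section{Examples Concerning the Scale of the Input}\label{app}

The printed statement of \cite[Theorem 5.1]{SV16a} tacitly assumes that $\alpha$ and $\norm{x^\star}_1$ are not very small. We show that it can fail otherwise, so the comparison after Theorem~\ref{thm:main} has to allow for this. The proof of Theorem~\ref{thm:main} does not use this appendix.

\parag{The constant $\alpha$.}
The proof in~\cite{SV16a} takes $A$ of full row rank, with columns $a_i$. It uses a constant $\alpha$ such that $w_i|a_i^\top(AWA^\top)^{-1}a_l|\le\alpha$ for all $i,l$ and all $w>0$. For integer matrices the largest absolute subdeterminant is used \cite[Remark 5.4]{SV16a}, and this is a positive integer.

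For real matrices, every such constant is also at least $1$. Choose $a_i\ne0$, and put $\rho=a_i^\top(AA^\top)^{-1}a_i>0$. Let $w_i=1+t$ and let the other weights be $1$. Then
\[
w_i\,a_i^\top(AWA^\top)^{-1}a_i=\frac{(1+t)\rho}{1+t\rho}\longrightarrow1\qquad(t\to\infty).
\]

One cannot instead take $\alpha$ to be the largest absolute subdeterminant of an arbitrary real matrix. Multiplying $A$ and $b$ by a small number leaves~\eqref{eq:dyn} unchanged, but it makes $h\le\eps/(40n^2\alpha^2)$ true for all $h\in(0,1)$. The example of \cite[Appendix A]{SV16a} then contradicts the iteration bound, as follows.

Take the path $v_0v_1\cdots v_7$ with the extra edges $v_0v_4$ and $v_3v_7$. Let $A$ be its signed incidence matrix with one row deleted, and send four units of flow from $v_0$ to $v_7$. The optimum is $12$. Let $w^{(0)}=y^{(0)}$ be $1$ on the extra edges, $2$ on $v_3v_4$, and $3$ elsewhere.

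Initially $v_3$ and $v_4$ have the same electrical potential. So for $h=1$ and all $k\ge1$, the weight $w^{(k)}$ is $0$ on $v_3v_4$ and $2$ on the other eight edges. These edges connect the graph, so $AWA^\top$ stays invertible. From $q=WA^\top(AWA^\top)^{-1}b$ we see that each $w^{(k)}$ is continuous in $h$ at $h=1$. Thus $\norm{w^{(k)}}_1\to16$ as $h\to1$, for every fixed $k\ge1$. For $\eps=1/4$ the target is $15$, so the number of steps needed is unbounded as $h\to1$.

\parag{A small optimum.}
Suppose that $M=s_0/\norm{x^\star}_1$ and $h\le1/2$. Since $s_k\ge(1-h)^ks_0\ge e^{-2hk}s_0$, at least $\frac1{2h}\ln\frac M{1+\eps}$ steps are needed on every instance. For $A=(1\ \ 1)$, $w^{(0)}=(1,1)^\top$ and $b\to0$, this number tends to infinity, while $\ln M+\ln\norm{x^\star}_1=\ln2$. So when $\norm{x^\star}_1<1$, the printed bound needs an additional term of order $(\ln M)/h$. The next claim shows that it needs nothing more. The constant $1$ in the claim is absorbed when $n\ge2$, because $M\norm{x^\star}_1\ge n$.

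\begin{claim}
Under the hypotheses of Theorem~\ref{thm:main}, its conclusion also holds for every
\[
k\ge\frac{3\,(1+\ln M+\ln\norm{x^\star}_1)}{h\eps}+\frac{2\ln M}{h}.
\]
\end{claim}

\begin{proof}
Suppose again that $s_k>(1+\eps)\norm{x^\star}_1$, and keep the notation of the main proof. Put $\theta_j=s_k/s_j\in(0,1]$ for $j\le k$, and $\delta=1-C/(1-h)>\eps/3$. For $j<k$ we have
\[
\sum_i\mu_iu_i^{(j)}\ge r_j^2/\theta_j\ge2r_j-\theta_j\ge1+(1+\theta_j)(r_j-1),
\]
and the last expression is at most $1$. So in~\eqref{eq:step} we may replace $2h(r_j-1)$ by $(1+\theta_j)h(r_j-1)$. Also $\theta_jh(r_j-1)=s_k(s_{j+1}-s_j)/s_j^2\ge\theta_j-\theta_{j+1}$. Hence
\[
\barr(j+1)-\barr(j)\ge h\delta+\ln\frac{s_{j+1}}{s_j}+\theta_j-\theta_{j+1}.
\]
Summing over $j<k$ and using $\barr(k)-\barr(0)\le C\ln s_k$ gives
\[
kh\delta<1+C\ln s_0+(1-C)\ln\frac{s_0}{s_k}\le1+\ln s_0+2\delta\ln M,
\]
because $1-C\le\delta+h\le2\delta$. Now divide by $h\delta$.
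\end{proof}

\end{document}
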